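# Subgraph probabilities in spherical random geometric graphs, one edge at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paquette and Vander Werf proved that a high-dimensional spherical random geometric graph contains a prescribed sparse graph with asymptotically the Erdős–Rényi probability. Their proof uses Fourier inversion and steepest descent for the spherical Wishart matrix. We give a short elementary proof, under weaker hypotheses, by adding one edge at a time. In a separate final section we show that at constant average degree the inclusion divergence vanishes for $d\gg\log^3 n$. The previous requirement was $d\gg n\log^5 n$.

## 1. Introduction

Let $x_1,\dots,x_n$ be independent uniform points of $\mathbb S^{d-1}$, and put $X_{ij}=\langle x_i,x_j\rangle$. The random geometric graph $\mathcal G(n,p,d)$ has the edge $ij$ when $X_{ij}\ge t$, where $t$ is defined by $\mathbb P(X_{12}\ge t)=p$. Let $p_0=1-\Phi(t\sqrt d)$, with $\Phi$ the standard normal distribution function.

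We identify a graph on $[n]$ with its edge set. For a graph $G$, let $\sigma$, $\tau$ and $\mu$ be its numbers of edges, triangles and non-isolated vertices, and let $\delta$ be its maximum degree. The *inclusion divergence* of $\mathcal G(n,p,d)$ from the Erdős–Rényi graph $\mathcal G(n,p)$ is

$$
\operatorname{I-Div}=\min_{\mathcal A}\Big\{\max_{G\in\mathcal A}\Big|\frac{\mathbb P[\mathcal G(n,p,d)\supseteq G]}{p^{\sigma}}-1\Big|+\mathbb P[\mathcal G(n,p)\notin\mathcal A]\Big\},
$$

where $\mathcal A$ ranges over classes of graphs on $[n]$. We write $a\gg b$ for $a/b\to\infty$.

### Previous results

**Theorem PV** (Paquette and Vander Werf [PV, Theorems 3 and 2]).

**(a)** *Let $n,d\to\infty$ with $\log d=O(\log\frac1p)$. Consider a class of graphs on which*

$$
d\gg(\sigma+\mu\log\mu)\,\delta^2\log^2\tfrac1p+\tau^2\sigma\log^3\tfrac1p,\qquad d\log d=\Omega\big(\mu\sigma^{-1}\delta^4\log^2\tfrac1p\big).
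$$

*Then $\mathbb P[\mathcal G(n,p,d)\supseteq G]=(1+o(1))\,p_0^{\sigma}$, uniformly over the class.*

**(b)** *If $p\sim c/n$ with $c>0$ fixed and $d\gg n\log^5n$, then $\operatorname{I-Div}\to0$.*

The proof in [PV] derives an integral formula for the characteristic function of $(X_{ij})$ and deforms contours in many complex variables. It then constructs a steepest-descent contour by solving a nonlinear differential equation, and estimates moments of a random determinant along it. To my knowledge this is the only previous proof, and neither statement has been improved.

Much more is known about total variation distance. Bubeck, Ding, Eldan and Rácz [BDER] conjectured that the two models are indistinguishable for $p=c/n$ and $d\gg\log^3n$. Liu, Mohanty, Schramm and Yang [LMSY] proved indistinguishability for $d=\Omega(\log^{36}n)$, and sharp thresholds for denser graphs appear in [HMS] and [DMSWX]. Total variation does not by itself control ratios of exponentially small probabilities, which is what Theorem PV requires.

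Two other estimates are related. Hunter, Milojević and Sudakov [HMS] bound the probability of an individual graph from above when $p\ge n^{-1/5}\operatorname{polylog}n$. Bangachev and Bresler [BB] bound signed weights of small subgraphs.

### What is new

Let $d\ge2$, $0<p\le\frac12$ and $L=\lceil\log(d/p)\rceil$. For an edge $e=uv$ lying in $\tau_e$ triangles of $G$, put

$$
\varepsilon_e=\deg(u)\deg(v)\frac{L^2}{d}+\tau_e\frac{L^{3/2}}{\sqrt d},
\qquad
\varepsilon(G)=\sum_{e\in G}\varepsilon_e\le\frac{\sigma\delta^2L^2}{d}+\frac{3\tau L^{3/2}}{\sqrt d}. \tag{1}
$$

Degrees always refer to $G$.

**Theorem 1.** *There are absolute constants $c_0,C_0>0$ such that, if $\varepsilon(G)\le c_0$, then for both $q=p$ and $q=p_0$,*

$$
\Big|\frac{\mathbb P[\mathcal G(n,p,d)\supseteq G]}{q^{\sigma}}-1\Big|\le C_0\,\varepsilon(G).
$$

**Corollary 2.** *Theorem PV holds. In (a), the two displayed hypotheses can be replaced by the single weaker one $d\gg\sigma\delta^2\log^2\frac1p+\tau^2\log^3\frac1p$. In (b), $d\gg n\log^2n$ suffices.*

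The main contribution is the proof of these two statements, which is complete in Sections 2 and 3. Its only inputs are the Beta law for projections of a uniform unit vector and the Box–Muller representation of a Gaussian [BM].

The idea is as follows. Condition on the edges added so far. These constrain a point only through its projection on the span of its neighbours, and the rest of the point is still uniform. Using this at *both* ends of the next edge $uv$ writes $X_{uv}$ as an exact Gaussian plus an error. The error is small enough to be summed over all edges without any cancellation.

Section 4 is not needed for Theorem PV. It uses the same framework to prove a stronger form of (b).

**Theorem 3.** *If $p\sim c/n$ with $c>0$ fixed and $d\gg\log^3n$, then $\operatorname{I-Div}\to0$.*

This disproves Conjecture 10 of [PV], which, as noted there, would imply $\operatorname{I-Div}\not\to0$ for $d\sim c_1n\log^2n$. We claim no converse to Theorem 3.

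**Credit for ideas.** Brennan, Bresler and Nagaraj [BBN] study one edge conditionally on the others, projecting on the span of all the other points. Since we condition only on the presence of edges, we need only project on the neighbours. Our induction is modelled on the proof of the Lovász local lemma [EL]. Section 4 uses a coupling in the style of Dobrushin [D]. Decay of correlations in this model was established, by belief propagation, in [LMSY].

## 2. Notation and two standard estimates

Fix a nonempty graph $G$, and set

$$
\theta=30\sqrt{L/d},\qquad \eta=\mathrm e^{-L}\le p/d .
$$

Here $\theta$ will bound inner products, and powers of $\eta$ will bound failure probabilities. Throughout we assume

$$
\delta\theta\le\tfrac12,\qquad\text{that is,}\qquad d\ge3600\,\delta^2L. \tag{2}
$$

This holds in Theorem 1 when $c_0$ is small, because the edges at a vertex of maximum degree already give $\varepsilon(G)\ge\delta^2L^2/d$. All implied constants in the proof of Theorem 1 are absolute.

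**Fact A (projections are short).** *Let $y$ be uniform on $\mathbb S^{m-1}$, let $\Pi$ be an orthogonal projection of rank $k$, and let $r\ge\max(k,1)$ be an integer. Then $\mathbb P(|\Pi y|^2>9r/m)\le\mathrm e^{-r}$.*

*Proof.* The Beta law gives $\mathbb E|\Pi y|^{2r}=\prod_{j=0}^{r-1}\frac{k+2j}{m+2j}\le(3r/m)^r$. Apply Markov's inequality. ∎

Taking $m=d$, $k=1$ and $r=10L$ shows that $t\le\theta/2$. Also $t\ge0$, since $p\le\frac12$.

**Fact B (small shifts of the threshold).** *Let $Z$ be either $N(0,1/d)$ or a coordinate of a uniform point of $\mathbb S^{d-1}$. Suppose $|X-Z|\le s\le1/(d\theta)$ outside an event of probability $\rho$. Then*

$$
\mathbb P(X\ge t)=\big(1+O(d\theta s)\big)\,\mathbb P(Z\ge t)+O(\rho).
$$

*Proof.* Put $h=1/(d\theta)\le\theta/2$. The density $f$ of $Z$ is proportional to $\mathrm e^{-dz^2/2}$ or to $(1-z^2)^{(d-3)/2}$. On $[t-h,t+h]\subseteq[-\theta,\theta]$ we have $|(\log f)'|\le2d\theta$, so $f$ varies there by a factor of at most $\mathrm e^4$. Its integral over $[t,t+h]$ is at most $\mathbb P(Z\ge t)$. Hence $f\le\mathrm e^4d\theta\,\mathbb P(Z\ge t)$ on $[t-h,t+h]$. Outside the exceptional event, $\{X\ge t\}$ and $\{Z\ge t\}$ can differ only when $|Z-t|\le s$. ∎

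## 3. Proof of Theorem 1 and Corollary 2

For $H\subseteq G$, let $\mathbb P_H$ be the law of the points conditioned on $X_e\ge t$ for all $e\in H$. Let $N_H(u)$ be the set of neighbours of $u$ in $H$. For a set $A$ of at most $\delta$ vertices, let $\Pi_A$ be the orthogonal projection on $\operatorname{span}(x_i:i\in A)$. It has rank $|A|$ almost surely.

Fix $u$, and let $A=N_H(u)$ and $a=\Pi_Ax_u$. Let $\mathcal F_u$ be the $\sigma$-field generated by $a$ and all $x_j$ with $j\ne u$. The conditioning involves $x_u$ only through the numbers $X_{ui}=\langle a,x_i\rangle$ with $i\in A$. Therefore:

> **(U)** Under $\mathbb P_H$, given $\mathcal F_u$, the direction of $x_u-a$ is uniform on the unit sphere of $\ker\Pi_A$.

**Lemma 4 (one vertex).** *In this setting, let $y$ be an $\mathcal F_u$-measurable vector with $|y|\le1$, and put $\gamma=\sqrt{1-|a|^2}\,|y-\Pi_Ay|$. There is a function $g$ of $x_u$, $y$ and $(x_i)_{i\in A}$ which, under $\mathbb P_H$, is $N(0,1/d)$ and independent of $\mathcal F_u$. Outside an event of probability at most $\eta^{10}$, it satisfies*

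$$
|\langle x_u-a,y\rangle|\le\theta/2,\qquad|g|\le\theta,\qquad\langle x_u-a,y\rangle=\gamma g+O\big((|A|+1)\theta^3\big).
$$

*Proof.* Let $m=d-|A|\ge d/2$. As a function of $y$ and $(x_i)_{i\in A}$, choose an orthonormal basis of $\ker\Pi_A$ in which $y-\Pi_Ay$ is a nonnegative multiple of the first vector. Let $(R\cos\varphi,R\sin\varphi)$ be the first two coordinates of the direction of $x_u-a$. Then $\langle x_u-a,y\rangle=\gamma R\cos\varphi$.

By (U), the variables $R$ and $\varphi$ are independent of each other and of $\mathcal F_u$. The angle $\varphi$ is uniform, and $\mathbb P_H(R^2>s)=(1-s)^{(m-2)/2}$. So $-(m-2)\log(1-R^2)$ is exponential with mean $2$. By Box–Muller,

$$
g=\sqrt{-\tfrac{m-2}{d}\log(1-R^2)}\,\cos\varphi
$$

is exactly $N(0,1/d)$.

By Fact A with $r=10L$, we have $R\le\theta/2$ outside probability $\eta^{10}$. In that case $|g|\le\theta$ and $g=\big(1+O(\frac{|A|+2}{d}+\theta^2)\big)R\cos\varphi$. Since $\gamma\le1$ and $1/d\le\theta^2$, the claims follow. ∎

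Call $H\subseteq G$ *admissible* if $\mathbb P_{H'}(X_e\ge t)\ge p/2$ whenever $H'\subset H$ and $e\in H\setminus H'$. The empty graph is admissible, and so is every subgraph of an admissible graph.

**Lemma 5 (inner products stay small).** *If $H$ is admissible and $i\ne j$, then $\mathbb P_H(|X_{ij}|>\theta)\le3\eta^9$.*

*Proof.* Since $p/2\ge\eta$, admissibility gives

$$
\mathbb P_H(\cdot)\le\eta^{-|H\setminus H'|}\,\mathbb P_{H'}(\cdot)\qquad\text{for all }H'\subseteq H. \tag{3}
$$

Suppose first that $ij\notin H$. Let $A=N_H(i)$, so that $i,j\notin A$, and write

$$
X_{ij}=\langle\Pi_Ax_i,\Pi_Ax_j\rangle+\langle x_i-\Pi_Ax_i,\,x_j\rangle .
$$

Let $w\in\{i,j\}$. Deleting the at most $\delta$ edges at $w$ makes $x_w$ uniform and independent of $\Pi_A$. So (3) and Fact A with $r=11\delta L$ give

$$
\mathbb P_H\big(|\Pi_Ax_w|^2>99\,\delta L/d\big)\le\eta^{-\delta}\eta^{11\delta}\le\eta^{10}.
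$$

Since $99\,\delta L/d\le\delta\theta^2\le\theta/2$, the first term of $X_{ij}$ has absolute value at most $\theta/2$ outside probability $2\eta^{10}$. By Lemma 4, so does the second, outside probability $\eta^{10}$. Thus $\mathbb P_H(|X_{ij}|>\theta)\le3\eta^{10}$.

If $ij\in H$, apply this bound to $H\setminus\{ij\}$ and use (3). ∎

**Lemma 6 (the next edge).** *Let $H$ be admissible and $e=uv\in G\setminus H$. Put $k=\deg(u)$ and $\ell=\deg(v)$. Under $\mathbb P_H$ there is $g\sim N(0,1/d)$ such that, outside probability $O(\eta^8)$,*

$$
X_{uv}=g+O(k\ell\theta^3+\tau_e\theta^2).
$$

*Proof.* Let $A=N_H(u)$ and $B=N_H(v)$. Then $|A|<k$, $|B|<\ell$, $|A\cap B|\le\tau_e$ and $u,v\notin A\cup B$. With $a=\Pi_Ax_u$ and $b=\Pi_Bx_v$, we have

$$
X_{uv}=\langle a,b\rangle+\langle x_v-b,\,a\rangle+\langle x_u-a,\,x_v\rangle. \tag{4}
$$

Apply Lemma 4 at $v$ with $y=a$, and at $u$ with $y=x_v$. This gives Gaussians $g_1$ and $g_2$, with respective coefficients

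$$
\beta=\sqrt{1-|b|^2}\,|a-\Pi_Ba|\le|a|,\qquad\gamma=\sqrt{(1-|a|^2)(1-|\Pi_Ax_v|^2)}.
$$

The coefficient $\beta$ is $\mathcal F_v$-measurable, and the pair $(\beta,g_1)$ is $\mathcal F_u$-measurable. Hence $\beta,g_1,g_2$ are independent, and

$$
g=\frac{\beta g_1+g_2}{\sqrt{1+\beta^2}}
$$

is exactly $N(0,1/d)$.

Now assume that both applications of Lemma 4 succeed, and that $|X_{ij}|\le\theta$ for all distinct $i,j\in A\cup B\cup\{u,v\}$. By Lemmas 4 and 5, this excludes probability $O(\delta^2\eta^9)$. That is $O(\eta^8)$, because $\delta^2\le d\le1/\eta$.

For $w\in\{u,v\}$, write $\Pi_Ax_w=\sum_{i\in A}\alpha_ix_i$. Taking the inner product with $x_i$ gives

$$
\alpha_i=X_{wi}-\sum_{j\in A\setminus\{i\}}\alpha_jX_{ij}.
$$

By (2), $\max|\alpha_i|\le\theta+\frac12\max|\alpha_i|$, so every $|\alpha_i|\le2\theta$. Consequently $|\Pi_Ax_w|^2=\sum_i\alpha_iX_{wi}\le2k\theta^2$. In the same way, the coefficients of $b$ in the basis $(x_j)_{j\in B}$ are at most $2\theta$ in absolute value. Therefore

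$$
\beta^2\le2k\theta^2,\qquad\gamma=1+O(k\theta^2),\qquad|\langle a,b\rangle|\le4\theta^2\sum_{i\in A,\,j\in B}|\langle x_i,x_j\rangle|\le4\theta^2(\tau_e+k\ell\theta).
$$

By (4) and Lemma 4,

$$
X_{uv}=\langle a,b\rangle+\beta g_1+\gamma g_2+O\big((k+\ell)\theta^3\big).
$$

Finally $\beta g_1+\gamma g_2=g+O(k\theta^3)$, because $|g_1|,|g_2|\le\theta$. ∎

**Proof of Theorem 1.** The empty graph is trivial. Otherwise, let $H$ be admissible and $e\in G\setminus H$. The error $s$ in Lemma 6 satisfies $d\theta s=O(\varepsilon_e)$, so Fact B applies when $c_0$ is small. Since $\eta^8\le p/d\le p\,\varepsilon_e$, it gives

$$
\mathbb P_H(X_e\ge t)=p_0\big(1+O(\varepsilon_e)\big)+O(p\,\varepsilon_e).
$$

For $H=\varnothing$ the left side equals $p$, so $p_0=p(1+O(\varepsilon_e))$. Thus for every admissible $H$, every $e\in G\setminus H$ and both $q\in\{p,p_0\}$,

$$
\mathbb P_H(X_e\ge t)=q\big(1+O(\varepsilon_e)\big). \tag{5}
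$$

For small $c_0$ this is at least $p/2$. So a subgraph of $G$ is admissible as soon as all its proper subgraphs are. By induction, every subgraph of $G$ is admissible. Adding the edges one at a time and multiplying (5) gives

$$
\mathbb P[\mathcal G(n,p,d)\supseteq G]=q^\sigma\prod_{e\in G}\big(1+O(\varepsilon_e)\big)=q^\sigma\big(1+O(\varepsilon(G))\big).\qquad\blacksquare
$$

**Proof of Corollary 2.** (a) The assumptions $d\to\infty$ and $\log d=O(\log\frac1p)$ give $p\to0$ and $L=O(\log\frac1p)$. By (1), $\varepsilon(G)\to0$ uniformly over the class. Apply Theorem 1 with $q=p_0$.

(b) For $G\sim\mathcal G(n,p)$ we have $\mathbb E\tau=O(1)$ and

$$
\mathbb E\sum_{uv\in G}\deg(u)\deg(v)=\binom n2p\,\big(1+(n-2)p\big)^2=O(n).
$$

Write $d=\omega\,n\log^2n$ with $\omega\to\infty$. Then $L=O(\log n+\log\omega)$, so

$$
\bar\varepsilon:=\mathbb E\,\varepsilon(G)=O\big(nL^2/d+L^{3/2}/\sqrt d\big)\to0.
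$$

Take $\mathcal A=\{G:\varepsilon(G)\le\sqrt{\bar\varepsilon}\}$. Markov's inequality gives $\mathbb P[\mathcal G(n,p)\notin\mathcal A]\le\sqrt{\bar\varepsilon}$. Apply Theorem 1 with $q=p$. ∎

This completes the proof of Theorem PV.

## 4. Supplement: proof of Theorem 3

We keep Facts A and B, property (U) and Lemma 5, which require only (2). We replace Lemma 6 by a coupling in which an edge pays only for the cycles it closes.

Let $p\sim c/n$ and $d\gg\log^3n$, and let $n$ be large. Since $L=O(\log n+\log d)$, we have $d\theta^3\to0$ and $\theta\log n\to0$. Implied constants may now depend on $c$, except in Step 3.

### Step 1. Typical graphs

Let $K\ge1$ be the absolute constant found in Step 3. For a graph $G$, a vertex $w$ and a vertex set $S$, put

$$
\lambda_w=K\theta\deg(w),\qquad\lambda(S)=\prod_{w\in S}\lambda_w,\qquad\Lambda(G)=d\sum_{C\text{ a cycle of }G}\lambda(V(C)).
$$

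Condition $G\sim\mathcal G(n,p)$ to contain a given $k$-cycle $C$, and let $N$ count the other edges meeting $C$. Then $\prod_{w\in V(C)}\deg(w)\le2^{\sum_{w\in V(C)}\deg(w)}\le4^{k+N}$, and $\mathbb E\,4^N\le(1+3p)^{kn}$. Hence

$$
\bar\Lambda:=\mathbb E\,\Lambda(G)\le d\sum_{k\ge3}\big(4K\theta\,np\,\mathrm e^{3np}\big)^k=O(d\theta^3)\to0.
$$

Also $\mathbb P(\delta\ge k)\le n(np)^k/k!$, which tends to $0$ for $k=\lceil\log n\rceil$. So with probability tending to one,

$$
\delta\le\log n\qquad\text{and}\qquad\Lambda(G)\le\bar\Lambda^{1/2}.
$$

Fix a nonempty $G$ with these two properties. Then (2) holds and every $\lambda_w\le1/\mathrm e$. It suffices to show that $\mathbb P[\mathcal G(n,p,d)\supseteq G]=(1+o(1))p^\sigma$, uniformly over such $G$.

### Step 2. Two copies

Let $H\subseteq G$ be admissible and $e=uv\in G\setminus H$. Sample $x=(x_i)$ from $\mathbb P_H$, and put $x_i'=Qx_i$, where $Q$ is an independent Haar orthogonal matrix. Since $\mathbb P_H$ is rotation invariant, $x'$ has law $\mathbb P_H$ and is independent of $Q$. Hence $x_u=Q^{-1}x_u'$ is uniform and independent of $x'$.

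To *refresh* a vertex $w$, draw a new uniform unit vector $\xi$ and replace $x_w$ by

$$
a+\sqrt{1-|a|^2}\,\frac{\xi-z}{|\xi-z|},\qquad\text{where }a=\Pi_{N_H(w)}x_w,\quad z=\Pi_{N_H(w)}\xi. \tag{6}
$$

Do the same in the copy $x'$, with the same $\xi$ and that copy's own projections $a',z'$. By (U), each copy keeps the law $\mathbb P_H$. Inner products along edges of $H$ never change, so they remain equal in the two copies.

A *sweep* refreshes each vertex other than $u$ once, in a fixed order. Perform $4L$ sweeps. The point $x_u$ never moves and stays independent of the second copy. So at the end, $Z=\langle x_u,x_v'\rangle$ is distributed exactly as a coordinate of a uniform point of $\mathbb S^{d-1}$.

### Step 3. A refresh contracts

Just before $w$ is refreshed, let $A=N_H(w)$, $k=|A|$ and $D=\max_{i\in A}|x_i-x_i'|$. We claim that, outside probability $O(\delta^2\eta^9)$, the new positions satisfy

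$$
|x_w-x_w'|\le Kk\theta D\le\lambda_wD. \tag{7}
$$

If $k=0$, both new positions equal $\xi$, and we set $D=0$. Otherwise, by Lemma 5 and Fact A, we may assume the following before the refresh:

- In each copy, inner products of distinct points indexed by $A\cup\{w\}$ are at most $\theta$ in absolute value.
- $|\langle\xi,y\rangle|\le\theta|y|$ for each of the vectors $y=x_i,\ x_i',\ x_i-x_i'$ with $i\in A$.

Let $Y$ be the matrix with columns $(x_i)_{i\in A}$. Put $\Gamma=Y^{\mathsf T}Y$ and $M=Y\Gamma^{-1}$, so that $\Pi_A=MY^{\mathsf T}$. Define $Y',\Gamma',M'$ likewise. In operator norm, $\|\Gamma-I\|$ and $\|\Gamma'-I\|$ are at most $k\theta\le\frac12$. Using $\Gamma^{-1}-\Gamma'^{-1}=\Gamma^{-1}(\Gamma'-\Gamma)\Gamma'^{-1}$, we get

$$
\|M\|,\|M'\|\le\sqrt2,\qquad\|M-M'\|=O(\|Y-Y'\|)=O(\sqrt k\,D).
$$

The vectors $Y^{\mathsf T}x_w=Y'^{\mathsf T}x_w'$, $Y^{\mathsf T}\xi$ and $Y'^{\mathsf T}\xi$ have norm at most $\sqrt k\,\theta$. Also $|(Y-Y')^{\mathsf T}\xi|\le\sqrt k\,\theta D$. Therefore both

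$$
a-a'=(M-M')Y^{\mathsf T}x_w\qquad\text{and}\qquad z-z'=(M-M')Y^{\mathsf T}\xi+M'(Y-Y')^{\mathsf T}\xi
$$

have norm $O(k\theta D)$. Moreover $|a|,|a'|,|z|,|z'|\le\sqrt{2k}\,\theta\le\frac12$. On the region $|a|,|z|\le\frac12$, expression (6) is Lipschitz in $(a,z)$ with an absolute constant. This proves (7) for an absolute $K$.

### Step 4. Iteration

There are at most $4nL$ refreshes, and $L\delta^2\le d\le p/\eta$ by (2). So (7) holds at all of them outside probability $O(nL\delta^2\eta^9)=O(\eta^8)$. Assume that it does.

Let $\psi(w)$ be the maximum of $\lambda(V(P)\setminus\{u\})$ over paths $P$ from $w$ to $u$ in $H$. Set $\psi(u)=1$, and $\psi(w)=0$ if there is no such path. For $w\ne u$ and $i\in N_H(w)$,

$$
\lambda_w\psi(i)\le\psi(w).
$$

Indeed, take a best path from $i$ to $u$. If it avoids $w$, prepend $w$. Otherwise keep only the part starting at $w$, which cannot decrease the weight.

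Together with (7) and $\lambda_w\le1/\mathrm e$, this shows by induction over the refreshes that after $j$ sweeps,

$$
|x_w-x_w'|\le2\max\{\psi(w),\mathrm e^{-j}\}\qquad\text{for all }w.
$$

The bound is trivial for $j=0$ and for $w=u$. At the end, therefore, $|X_{uv}-Z|\le2\psi(v)+2\eta^4$.

Let $\Lambda_{H,e}$ be the contribution to $\Lambda(G)$ of the cycles of $H\cup\{e\}$ that contain $e$. A path from $v$ to $u$ in $H$ forms such a cycle with $e$, and $\theta\le\lambda_u$. So $d\theta\,\psi(v)\le\Lambda_{H,e}\le\Lambda(G)=o(1)$. Also $d\theta\eta^4\le\eta^3$. Fact B now gives

$$
\mathbb P_H(X_e\ge t)=p\,\big(1+O(\Lambda_{H,e}+\eta^3)\big).
$$

This is at least $p/2$, so, as before, every subgraph of $G$ is admissible. Add the edges of $G$ one at a time. Each cycle is closed exactly once, so the terms $\Lambda_{H,e}$ sum to $\Lambda(G)$. Since $\sigma\eta^3\le n^2p^3\to0$,

$$
\mathbb P[\mathcal G(n,p,d)\supseteq G]=p^\sigma\big(1+O(\Lambda(G)+\sigma\eta^3)\big)=(1+o(1))\,p^\sigma,
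$$

uniformly over the graphs of Step 1. This proves Theorem 3. ∎
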